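# A short proof of the invariance principle for Galton–Watson trees conditioned on the number of leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a critical offspring law in a stable domain of attraction, Kortchemski found the asymptotic probability that a Galton–Watson tree has $n$ leaves. He also proved that the Łukasiewicz path, contour function and height function of the tree conditioned on this event converge jointly. We give a short proof of both results. The first follows from an exact identity and Gnedenko's local limit theorem. For the second, we couple the tree with a tree of nearly the same size taken from an unconditioned forest, once from the left and once from the right. The proof applies unchanged to the number of vertices with degree in any given set, and needs no aperiodicity assumption. It uses no earlier limit theorem for conditioned trees.

## 1. The theorem

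Trees are finite, rooted and ordered. The *degree* of a vertex $u$ is its number of children, and $|u|$ is its distance to the root. Let $u_0,\dots,u_{\zeta-1}$ be the vertices of a tree $T$ in depth-first order, where $\zeta=\zeta(T)$. The tree is coded by three functions.

- The Łukasiewicz path is $W_k=\sum_{i<k}(\deg u_i-1)$ for $0\le k\le\zeta$. It is nonnegative until it ends at $W_\zeta=-1$.
- The height function is $H_k=|u_k|$ for $k<\zeta$, with $H_\zeta=0$, interpolated linearly.
- The contour function $C_t$ is the distance to the root at time $t$ of a particle that goes around $T$ from left to right at unit speed.

Each function is kept constant after it ends.

Fix $\theta\in(1,2]$. Let $X$ be the spectrally positive Lévy process with $\mathbb E e^{-\lambda X_t}=e^{t\lambda^\theta}$. The density $f$ of $X_1$ is continuous and positive on $\mathbb R$. Let $X^{\rm exc}$ be the normalized excursion of $X$, and $H^{\rm exc}$ its height process.

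Let $\mu$ be a law on $\mathbb N=\{0,1,\dots\}$ with mean $1$, in the domain of attraction of a stable law of index $\theta$. Thus, for independent $\xi_1,\xi_2,\dots$ with law $\mu$, there are constants $B_k>0$ such that
$$S_k/B_k\Rightarrow X_1,\qquad\text{where } S_k=\sum_{i=1}^k(\xi_i-1).$$
Necessarily $\mu(0)>0$, and $B_k=h(k)k^{1/\theta}$ with $h$ slowly varying. In particular $B_M/B_N\to c^{1/\theta}$ when $N\to\infty$ and $M/N\to c>0$. Put
$$\Phi(T)=\Big(\frac{W_{\lfloor\zeta t\rfloor}}{B_\zeta},\ \frac{B_\zeta}{\zeta}C_{2\zeta t},\ \frac{B_\zeta}{\zeta}H_{\zeta t}\Big)_{0\le t\le1},\qquad \mathcal E=(X^{\rm exc},H^{\rm exc},H^{\rm exc}).$$
Processes converge in the Skorokhod $J_1$ topology.

Fix $A\subset\mathbb N$ with $p=\mu(A)>0$. Call the elements of $A$, and the vertices with degree in $A$, *marked*. Let $\zeta_A(T)$ be the number of marked vertices, and set
$$g=\gcd\{k-1+\mathbf 1_A(k):\ \mu(k)>0\}.$$
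Let $\tau$ be a Galton–Watson tree with offspring law $\mu$.

**Theorem.** *For $n\ge1$, we have $\mathbb P(\zeta_A(\tau)=n)=0$ unless $n\equiv1\pmod g$. As $n\to\infty$ with $n\equiv 1\pmod g$, the following hold.*

**(I)** $\displaystyle \mathbb P(\zeta_A(\tau)=n)\sim \frac{g\,p^{1/\theta}f(0)}{h(n)\,n^{1+1/\theta}}$.

**(II)** *If $\tau_n$ is $\tau$ conditioned on $\zeta_A(\tau)=n$, then $\Phi(\tau_n)\Rightarrow\mathcal E$.*

The case $A=\{0\}$ is the main theorem of Kortchemski [7]. There the factor $g$ is written $\gcd(b-1,d)$, where $\operatorname{supp}\mu\setminus\{0\}\subset b+d\mathbb Z$ with $d$ maximal. This is the same number. General $A$ gives his extension [7, Theorem 8.1], and $A=\mathbb N$ gives Duquesne's theorem [4].

## 2. Previous work and what is new

**Known results.** Kortchemski [7] proved the theorem for leaves and aperiodic $\mu$, writing out (II) when $\operatorname{supp}\mu\setminus\{0\}$ is non-lattice. He sketched the extension to other sets $A$, assumed finite or cofinite when the variance is infinite. Thévenin [14] removed that restriction on $A$ with a multivariate local limit theorem.

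For finite variance, (I) for leaves follows from work of Minami [11], and Rizzolo [13] proved Gromov–Hausdorff–Prokhorov convergence through Markov branching trees. Addario-Berry, Beltran, Stufler and Thévenin [1] obtain that convergence for multitype trees with exponential moments. These metric results do not give (II).

To my knowledge, the simplest previous route to the full theorem is that of [7], with the estimates of [14] for general $A$. The proof in [7] has four parts:

1. It integrates a product of two local limit estimates over the unknown size of the tree, using a strong local limit theorem and a case analysis on the variance.
2. It proves a limit theorem for trees with at least $n$ leaves.
3. It passes to exactly $n$ leaves by matching a limiting Radon–Nikodym derivative with one computed under the Itô measure. Time reversal then handles the ends of $C$ and $H$.
4. It handles the end of $W$ by a second absolute continuity argument, with bridges and Vervaat transforms.

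**What is new.** We replace these parts by three observations.

- Kemperman's hitting-time formula holds exactly for the number of marked vertices, for every $A$ (Lemma 1). One application of the ordinary one-dimensional local limit theorem then gives every local estimate we need.
- Against a reference tree of size close to $n/p$, the likelihood ratio tends to $1$ (Lemma 3). There is no limiting density to identify, and the comparison holds in total variation.
- A total variation comparison applies to all functionals, continuous or not. So the same lemma, applied to the mirror image, controls the ends of all three coding functions (Lemma 4), although $W$ is not reversible.

Finite and infinite variance, all sets $A$, and all lattice and periodic cases are treated together.

**Credit for ideas.** Cutting the degree sequence at marked vertices goes back to Minami [11] and Rizzolo [13]. When $0\in A$, identity (2) below is the Otter–Dwass formula for their auxiliary tree. Its case $j=1$, $A=\{0\}$ also appears within a proof in [7, §6.1]. Combining absolute continuity with time reversal follows [4, 10, 8, 7]. Concentration of the number of marked vertices is used in [7, 13].

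**A correction.** For general $A$, the April 2012 version of [7, Theorem 8.1] computes the arithmetic factor from $\operatorname{supp}\mu\setminus A$ alone. It should be replaced by $g$. For example, if $\operatorname{supp}\mu=\{0,1,3,5\}$ and $A=\{0,1\}$, the printed factor is $2$, whereas $g=1$.

## 3. Classical inputs

**(F1) Coding** [9, §1]. The sequence $(\xi_i)$ lists, in depth-first order, the degrees in an infinite forest of independent copies of $\tau$. The first $j$ trees have $\sigma_j=\min\{k:S_k=-j\}<\infty$ vertices in total.

**(F2) Cycle lemma** [12, Lemma 6.1]. If integers $y_1,\dots,y_k\ge-1$ have sum $-j<0$, then for exactly $j$ of the $k$ cyclic shifts, the partial sums first reach $-j$ at time $k$.

**(F3) Gnedenko's local limit theorem** [6, Theorem 4.2.1]. Let $Z$ be a random walk from $0$ with steps in $c+g\mathbb Z$, where the span $g$ is maximal. If $Z_r/b_r\Rightarrow X_1$, then
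$$\sup_{z\in rc+g\mathbb Z}\Big|\frac{b_r}{g}\,\mathbb P(Z_r=z)-f(z/b_r)\Big|\longrightarrow0.$$

**(F4) The unconditioned forest** (Duquesne and Le Gall [5, Theorem 2.3.2 and Corollary 2.5.1]). Let $C^F,H^F$ be the concatenated contour and height functions of the forest in (F1). Let $\mathcal H$ be the height process of $X$, which is continuous. Then
$$\Big(\frac{S_{\lfloor Nt\rfloor}}{B_N},\ \frac{B_N}{N}C^F_{2Nt},\ \frac{B_N}{N}H^F_{Nt}\Big)_{t\ge0}\Rightarrow(X,\mathcal H,\mathcal H).$$
We allot time $2\zeta$ to each contour. Other conventions shift time by $O(1)$ per tree, hence by $O_{\mathbb P}(B_N)=o_{\mathbb P}(N)$ in all, and give the same limit.

**(F5) The excursion straddling time 1** (see [2, Chapters VI–VIII], [3] and [4, §3.2]). Let $I=\inf_{[0,1]}X$. Almost surely there are times $\alpha<1<\beta$ such that:

- $X$ is continuous at $\alpha$, $1$ and $\beta$, and $X_\alpha=X_\beta=I$;
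- $X$ and its left limits exceed $I$ on $[0,\beta)\setminus\{\alpha\}$;
- $X$ takes values below $I$ immediately after $\beta$.

The length $\Delta=\beta-\alpha$ has a positive density on $(0,\infty)$. The process
$$\big(\Delta^{-1/\theta}(X_{\alpha+\Delta t}-I),\ \Delta^{1/\theta-1}\mathcal H_{\alpha+\Delta t}\big)_{0\le t\le1}$$
has the law of $(X^{\rm exc},H^{\rm exc})$. This is Chaumont's construction of the normalized excursion. By Itô's excursion theory and scaling, this process is independent of $\Delta$. Note that $\mathcal E$ is continuous and vanishes at time $1$.

Finally, let $L_k=\#\{i\le k:\xi_i\in A\}$, a binomial variable. Hoeffding's inequality gives
$$\mathbb P\big(|L_k-pk|>k^{3/4}\big)\le2e^{-2\sqrt k}.\tag{1}$$

## 4. Proof of (I)

Let $q_A(j,r)=\mathbb P(L_{\sigma_j}=r)$ be the probability that $j$ independent copies of $\tau$ have $r$ marked vertices in total. Put
$$\kappa_r=\min\{k:L_k=r\},\qquad Z_r=S_{\kappa_r},\qquad b_r=p^{-1/\theta}B_r .$$

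**Lemma 1.** *For all $j,r\ge1$,*
$$q_A(j,r)=\frac jr\,\mathbb P(Z_r=-j).\tag{2}$$
*This vanishes unless $j\equiv r\pmod g$. As $r\to\infty$, uniformly in $j\geq 1$ with $j\equiv r\pmod g$,*
$$q_A(j,r)=\frac{g\,j}{r\,b_r}\big(f(-j/b_r)+o(1)\big).\tag{3}$$

*Proof.* The event $E_k=\{S_k=-j,\ L_k=r\}$ and the law of $(\xi_1,\dots,\xi_k)$ are invariant under cyclic shifts. On $E_k$, exactly $j$ of the $k$ shifts satisfy $\sigma_j=k$, by (F2). Exactly $r$ of them end with a marked entry, that is, satisfy $\kappa_r=k$. Hence
$$\frac1j\,\mathbb P(E_k,\ \sigma_j=k)=\frac1k\,\mathbb P(E_k)=\frac1r\,\mathbb P(E_k,\ \kappa_r=k).$$
Summing over $k$ gives (2).

The times $\kappa_r$ cut $(\xi_i)$ into independent, identically distributed blocks, so $Z$ is a random walk. Since $\kappa_r/r\to1/p$ almost surely and $X$ is almost surely continuous at $1/p$, the first coordinate of (F4) gives $Z_r/B_r\Rightarrow X_{1/p}$. By scaling, $Z_r/b_r\Rightarrow X_1$.

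It remains to find the span. We have
$$Z_r+r=\sum_{i\le\kappa_r}\big(\xi_i-1+\mathbf 1_A(\xi_i)\big)\in g\mathbb Z .$$
Conversely, suppose all possible values of $Z_1$ are congruent modulo $e\ge1$. These values include $a-1$ and $(k-1)+(a-1)$, for every marked $a$ and unmarked $k$ in $\operatorname{supp}\mu$. So $e$ divides each such $k-1$, and each difference of two such $a$. Now $0\in\operatorname{supp}\mu$. If $0$ is unmarked, then $e=1$. If $0$ is marked, then $e$ divides each such $a$. In both cases $e$ divides $g$.

The maximal span is therefore $g$, and (3) follows from (2) and (F3). ∎

Taking $j=1$ proves (I) and the first sentence of the theorem.

## 5. Proof of (II)

From now on $n\to\infty$ with $n\equiv1\pmod g$, and $N=\lfloor n/p\rfloor$. "With high probability" means with probability tending to $1$.

By (I), $\mathbb P(\zeta_A(\tau)=n)\ge n^{-2}$ for large $n$. Realize $\tau$ as the first tree of the forest. If it has $k$ vertices, $n$ of them marked, then $k\ge n$ and $L_k=n$. So (1) gives
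$$\mathbb P\big(|n-p\,\zeta(\tau_n)|>\zeta(\tau_n)^{3/4}\big)\le n^2\sum_{k\ge n}2e^{-2\sqrt k}\longrightarrow0 .$$
Hence
$$\zeta(\tau_n)/N\to1\quad\text{in probability.}\tag{4}$$

### A reference tree

**Lemma 2.** *There are numbers $\varepsilon_N\to0$ and, for large $N$, random trees $\rho_N$ such that:*

(a) $|\zeta(\rho_N)/N-1|\le\varepsilon_N$;

(b) *given $\zeta(\rho_N)=M$, the tree $\rho_N$ is distributed as $\tau$ given $\zeta(\tau)=M$;*

(c) $\Phi(\rho_N)\Rightarrow\mathcal E$.

For aperiodic $\mu$, a reader who grants the joint form of Duquesne's theorem can take $\tau$ conditioned on $\zeta(\tau)=N$ and skip this proof.

*Proof.* Number the vertices of the infinite forest from $0$, and let $T_N$ be the tree containing vertex $N$. For a fixed tree $T$,
$$\mathbb P(T_N=T)=\mathbb P(\tau=T)\sum_{j\ge0}\mathbb P\big(N-\zeta(T)<\sigma_j\le N\big).$$
The sum depends on $T$ only through $\zeta(T)$, so $T_N$ satisfies (b).

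The vertices of $T_N$ are those numbered $\alpha_N,\dots,\beta_N-1$. Here $\alpha_N$ is the first time $S$ attains $\min_{k\le N}S_k$, and $\beta_N$ is the first time it goes lower. By Skorokhod's representation theorem, we may assume that (F4) holds almost surely. The three path properties in (F5) then give $\alpha_N/N\to\alpha$ and $\beta_N/N\to\beta$. Since $X$ is continuous at $\alpha$ and $\beta$, the parts of the paths between these times converge too. Thus
$$\big(\Phi(T_N),\ \zeta(T_N)/N\big)\Rightarrow(\mathcal E,\Delta),$$
with $\mathcal E$ and $\Delta$ independent.

Since $\Delta$ has a positive density, for each fixed $\varepsilon>0$ the law of $\Phi(T_N)$ given $|\zeta(T_N)/N-1|\le\varepsilon$ converges to that of $\mathcal E$. Weak convergence is metrizable, so this remains true for some sequence $\varepsilon=\varepsilon_N$ tending to $0$ slowly enough. Let $\rho_N$ be $T_N$ under this conditioning, which preserves (b). ∎

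### The two trees begin alike

Write $T[m]$ for the list of degrees of the first $m$ vertices of $T$, or of all its vertices if there are fewer than $m$.

**Lemma 3.** *Fix $a\in(0,1)$ and let $m=\lfloor aN\rfloor$. The total variation distance between the laws of $\tau_n[m]$ and $\rho_N[m]$ tends to $0$. Equivalently, the trees can be coupled so that $\tau_n[m]=\rho_N[m]$ with high probability.*

*Proof.* For $x\in(\operatorname{supp}\mu)^m$, put
$$w(x)=\prod_i\mu(x_i),\qquad j=1+\sum_i(x_i-1),\qquad \ell=\#\{i:x_i\in A\}.$$
Fix $K>0$. Call $x$ *good* if all partial sums of the $x_i-1$ are nonnegative, $j\le KB_N$, and $|\ell-pm|\le m^{3/4}$.

Let $x$ be good. Given $\tau[m]=x$, the unexplored part of $\tau$ consists of $j$ independent copies of $\tau$. Therefore
$$\mathbb P(\tau_n[m]=x)=w(x)\,\frac{q_A(j,n-\ell)}{q_A(1,n)}.$$
Since $g$ divides both $j-1+\ell$ and $n-1$, we have $j\equiv n-\ell\pmod g$, and (3) applies. Put $c=(1-a)^{1/\theta}$. Uniformly over good $x$,
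$$n-\ell\sim(1-a)n,\qquad b_n\sim B_N,\qquad b_{n-\ell}\sim cB_N .$$
On compact sets, $f$ is uniformly continuous and bounded away from $0$. So, uniformly over good $x$,
$$\mathbb P(\tau_n[m]=x)\sim w(x)\,\frac{j\,f\big(-j/(cB_N)\big)}{(1-a)\,c\,f(0)}.\tag{5}$$

The right side of (5) does not involve $A$. Repeat the computation with every degree marked, and with a possible value $M$ of $\zeta(\rho_N)$ in place of $n$. It shows that
$$\mathbb P\big(\tau[m]=x\mid\zeta(\tau)=M\big)=w(x)\,\frac{q_{\mathbb N}(j,M-m)}{q_{\mathbb N}(1,M)}$$
is also asymptotic to the right side of (5). This is uniform in good $x$ and, by (a), in $M$. Averaging over $M$ with (b), we obtain $\mathbb P(\rho_N[m]=x)\sim\mathbb P(\tau_n[m]=x)$ uniformly over good $x$.

The total variation distance therefore satisfies
$$\sum_x\big(\mathbb P(\rho_N[m]=x)-\mathbb P(\tau_n[m]=x)\big)^+\le o(1)+\mathbb P(\rho_N[m]\text{ is not good}).$$

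For large $N$ we have $\zeta(\rho_N)>m$, so the partial sums for $\rho_N[m]$ are nonnegative. By (I) for the set $\mathbb N$, each possible $M$ has $\mathbb P(\zeta(\tau)=M)\ge(2N)^{-2}$. By (b) and (1), the condition on $\ell$ then fails with probability at most $8N^2e^{-2\sqrt m}\to0$.

The upper limit of the distance is thus at most $\limsup\mathbb P\big(W_m(\rho_N)+1>KB_N\big)$. By (a) and (c), this tends to $0$ as $K\to\infty$. ∎

### The two trees end alike

For $\delta>0$, measure the end of a tree $T$ by
$$R_\delta(T)=\max\Big\{\frac{W_k+1}{B_N}+\frac{B_N}{N}H_k\ :\ k\in\mathbb N,\ k\ge\zeta(T)-\delta N\Big\}.$$

**Lemma 4.** *For every $\eta>0$,*
$$\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \big[\mathbb P(R_\delta(\rho_N)>\eta)+\mathbb P(R_\delta(\tau_n)>\eta)\big]=0.$$

*Proof.* For $\rho_N$ this follows from (a) and (c), because $\mathcal E$ is continuous and vanishes at time $1$. It suffices to couple the trees so that, with high probability, $R_\delta(\tau_n)=R_\delta(\rho_N)$ for all $\delta\le1/4$.

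Reversing the order of the children of every vertex preserves $\zeta$, $\zeta_A$ and $\mathbb P(\tau=T)=\prod_{u\in T}\mu(\deg u)$. It therefore preserves the laws of $\tau_n$ and $\rho_N$. Apply Lemma 3 to the mirror images, with $m=\lfloor N/2\rfloor$. We get a coupling in which, with high probability, the *right-to-left* depth-first searches of the two trees see the same first $m$ degrees.

On this event the two searches are identical up to their arrival at the $(m+1)$-th vertex $v$. Among the $m$ vertices already visited, $|v|$ are ancestors of $v$. The others are exactly the vertices that come after $v$ and all its descendants in the usual left-to-right order. They are thus the last $m-|v|$ vertices in that order.

So the last $m-|v|$ vertices of the two trees have the same degrees and heights, in the same order. Both Łukasiewicz paths end at $-1$. Hence the pairs
$$(W_{\zeta-i},\,H_{\zeta-i}),\qquad 0\le i\le m-|v|,$$
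are the same in the two trees, each taken with its own size $\zeta$.

Finally, $|v|\le\max_k H_k(\rho_N)=O_{\mathbb P}(N/B_N)$ by (a) and (c). So $m-|v|\ge N/4$ with high probability. ∎

### Conclusion

We put both trees on the same scale:
$$\Psi_N(T)=\Big(\frac{W_{\lfloor Nt\rfloor}}{B_N},\ \frac{B_N}{N}C_{2Nt},\ \frac{B_N}{N}H_{Nt}\Big)_{0\le t\le2}.$$
Extend $\mathcal E$ by $0$ on $[1,2]$. For random trees with $\zeta/N\to1$ in probability, the statements $\Phi\Rightarrow\mathcal E$ and $\Psi_N\Rightarrow\mathcal E$ are equivalent. Indeed, the two processes differ by factors tending to $1$ and a linear time change tending to the identity, and $\mathcal E$ is continuous at time $1$. Thus $\Psi_N(\rho_N)\Rightarrow\mathcal E$, and by (4) it suffices to prove $\Psi_N(\tau_n)\Rightarrow\mathcal E$.

Fix $\delta\in(0,1)$ and use the coupling of Lemma 3 with $m=\lfloor(1-\delta)N\rfloor$. By (4) and (a), with high probability $\tau_n[m]=\rho_N[m]$ and both trees satisfy $\zeta-2\delta N\le m<\zeta$.

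On this event, the Łukasiewicz paths and height functions agree up to time $m$, and the contours agree until they first reach $u_m$. Afterwards, each contour visits only ancestors of $u_m$ and vertices $u_k$ with $k\ge m$, so it stays between $0$ and $\max_{k\ge m}H_k$. Consequently, with the maximum norm on $\mathbb R^3$,
$$\|\Psi_N(\tau_n)-\Psi_N(\rho_N)\|_\infty\le R_{2\delta}(\tau_n)+R_{2\delta}(\rho_N).$$

Let $F$ satisfy $|F|\le1$ and be $1$-Lipschitz for the Skorokhod distance, which is at most the uniform distance. For every $\eta>0$,
$$\limsup_n\big|\mathbb EF(\Psi_N(\tau_n))-\mathbb EF(\Psi_N(\rho_N))\big|\le2\eta+2\limsup_n\big[\mathbb P(R_{2\delta}(\tau_n)>\eta)+\mathbb P(R_{2\delta}(\rho_N)>\eta)\big].$$
The left side does not depend on $\delta$ or $\eta$. Let $\delta\to0$, using Lemma 4, and then let $\eta\to0$. We obtain $\mathbb EF(\Psi_N(\tau_n))\to\mathbb EF(\mathcal E)$. Bounded Lipschitz functions determine weak convergence, so (II) follows. ∎
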